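\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bal}[2]{$#1\bullet^{#2}$}

\title{From strongly sublinear separators to polynomial expansion by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Norin proved that subgraph-closed classes with strongly sublinear separators have
polynomial expansion. We give a short counting proof that uses no expanders, no tree-width and no
external results. It also shows that for $0<\delta<1$, separators of order $O(n^{1-\delta})$ force expansion
$O(r^{1/\delta-1})$, which is optimal and removes a polylogarithmic factor from the bound of Esperet and Raymond.
\end{abstract}

\section{Introduction}

Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{grad1} proposed to measure the sparsity of a graph by the densities of its
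bounded-depth minors. This note concerns the relationship between that measure and the existence of small separators.
We start with the definitions, following the notation of~\cite{dn}.

All graphs are finite and simple. A graph $H$ is a \emph{minor} of a graph $G$ if $G$ contains pairwise vertex-disjoint
connected subgraphs $X_v$ for $v\in V(H)$, called \emph{branch sets}, such that an edge of $G$ joins $X_u$ to $X_v$
whenever $uv\in E(H)$. If the branch sets can be chosen to have radius at most $r$, then $H$ is an \emph{$r$-minor} of $G$.
A subgraph of an $r$-minor is again an $r$-minor. The \emph{density} of a graph $H$ with at least one vertex is
$\rho(H)=|E(H)|/|V(H)|$, and $\nabla_r(G)$ denotes the largest density of an $r$-minor of $G$.
The expansion of $G$ is \emph{bounded by} a function $f$ if $\nabla_r(G)\le f(r)$ for all integers $r\ge 0$.
A class has \emph{polynomial expansion} if a single polynomial bounds the expansion of all its members.

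Let $A$ and $B$ be sets with $A\cup B=V(G)$. The pair $(A,B)$ is a \emph{separator} of $G$ of \emph{order} $|A\cap B|$ if each edge of $G$
belongs to $G[A]$ or to $G[B]$. It is \emph{balanced} if neither $A\setminus B$ nor $B\setminus A$ has more than $\frac23|V(G)|$ vertices.
The graph $G$ has \emph{\bal{c}{\beta}-separators} if for all $n$, all its $n$-vertex subgraphs have balanced separators
of order at most $cn^\beta$. A subgraph-closed class has \emph{strongly sublinear separators} if this holds for all its
members with the same $c$ and the same $\beta<1$.

Planar graphs are the classical example, by the theorem of Lipton and Tarjan~\cite{lt79}. More generally, it follows from the work of
Plotkin, Rao, and Smith~\cite{prs} that every subgraph-closed class with polynomial expansion has strongly sublinear separators.
Dvo\v{r}\'ak and Norin established the converse.

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{dn}]\label{thm-dn}
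Let $c\ge 1$ and $0<\delta\le 1$. Some function $f(r)=O\bigl(r^{5/\delta^2}\bigr)$ bounds the expansion of
all graphs with \bal{c}{1-\delta}-separators.
\end{theorem}

Their proof relies on a theorem of Dvo\v{r}\'ak~\cite{twd} on bounded-depth clique minors in dense graphs, on the existence
of cubic expanders, and on the linear relationship between separators and tree-width~\cite{dntw}.
The simplest earlier proof we know of is due to Esperet and Raymond~\cite{er}; as Dvo\v{r}\'ak~\cite{note} observed, it gives the bound
$O(r^{1/\delta-1}\operatorname{polylog} r)$. It is a short deduction from three substantial results: the theorem of Shapira and
Sudakov~\cite{ss} on dense expanding subgraphs, the degree-$3$ tree-width sparsifiers of Chekuri and Chuzhoy~\cite{cc}, and again~\cite{dntw}.

We prove the following stronger bound directly from the definitions.

\begin{theorem}\label{thm-main}
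Let $c\ge 1$ and $0<\delta<1$. There is a constant $K$ such that every graph $G$ with \bal{c}{1-\delta}-separators satisfies
$$\nabla_r(G)\le K(2r+1)^{1/\delta-1}$$
for all integers $r\ge 0$.
\end{theorem}

Theorem~\ref{thm-dn} follows at once when $\delta<1$. When $\delta=1$, a graph with \bal{c}{0}-separators also has
\bal{c}{1/2}-separators, and Theorem~\ref{thm-main} gives the bound $O(r)$, which is more than enough.
Theorem~\ref{thm-main} is best possible up to the value of $K$. Indeed, Dvo\v{r}\'ak~\cite{note} showed that the cliques $K_m$ with each edge
subdivided $\lceil m^{\delta/(1-\delta)}\rceil$ times have \bal{c}{1-\delta}-separators for some $c$ independent of $m$,
and that the supremum of $\nabla_r$ over these graphs is $\Omega(r^{1/\delta-1})$.

The obstacle in proving such a bound is that a dense $r$-minor $H$ may occupy so many vertices of $G$ that the separators of $G$ say
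nothing about it directly. Only the sparse subgraphs of $H$ clearly inherit small separators. The earlier proofs therefore
extract a subcubic subgraph of large tree-width, and this is their hard step. We use all the sparse subgraphs at once.
An $n$-vertex set can be split in only $3^n$ ways, and so some split works for many of them. Such a split need not be a separator of $H$,
but few edges of $H$ cross it, and thus one of its sides is almost as dense as $H$.

In Section~\ref{sec-sep}, we find separators in $r$-minors with few edges. Section~\ref{sec-dens} contains the counting argument,
and in Section~\ref{sec-exp} we iterate it to obtain Theorem~\ref{thm-main}.

\section{Separators in bounded-depth minors with few edges}\label{sec-sep}

From now on, fix $c\ge 1$ and $0<\delta<1$, and let
$$C=\frac{c}{1-(2/3)^{1-\delta}}.$$
A balanced separator of a graph gives a separator of each of its minors, but possibly not a balanced one. The remedy is to keep
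cutting the large piece, a standard device familiar from nested dissection~\cite{lrt}.

\begin{lemma}\label{lemma-minor}
Let $F$ be an $N$-vertex graph with \bal{c}{1-\delta}-separators, and let $H$ be a minor of $F$. There is a set $Z\subseteq V(H)$
of size at most $CN^{1-\delta}$ such that each component of $H-Z$ has at most $|V(H)|/2$ vertices.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Take a balanced separator $(A,B)$ of $F$ of order at most $cN^{1-\delta}$, and let $Z_0$
consist of the vertices of $H$ whose branch sets meet $A\cap B$. The branch sets are disjoint, and so $|Z_0|\le cN^{1-\delta}$.

We can take $Z=Z_0$ unless $H-Z_0$ has a component $H'$, necessarily unique, with more than $|V(H)|/2$ vertices.
The branch sets of the vertices of $H'$ together induce a connected subgraph $F'$ of $F$ that avoids $A\cap B$. Hence $F'$ lies in $A\setminus B$ or
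in $B\setminus A$, and it has at most $2N/3$ vertices. Let $Z'$ be given by the induction hypothesis for $F'$ and its minor $H'$.
Then $Z=Z_0\cup Z'$ has the required property, since
$|Z|\le cN^{1-\delta}+C(2N/3)^{1-\delta}=CN^{1-\delta}$.
\end{proof}

As in~\cite[Section~4]{dn}, we combine this with the observation that an $r$-minor with few edges needs only few vertices of the host graph.

\begin{corollary}\label{cor-sparse}
If $G$ has \bal{c}{1-\delta}-separators, then each $r$-minor $H$ of $G$ with $n$ vertices and $m$ edges has a balanced separator
of order at most $C(n+2rm)^{1-\delta}$.
\end{corollary}
\begin{proof}
Keep a center of each branch set. For each $uv\in E(H)$, keep one edge of $G$ between $X_u$ and $X_v$, and paths of length at most $r$
in $X_u$ and $X_v$ joining its ends to the two centers. This gives a subgraph of $G$ with at most $n+2rm$ vertices that has $H$ as a minor.
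Let $Z$ be the set obtained by applying Lemma~\ref{lemma-minor} to this subgraph and $H$.

Partition $V(H)\setminus Z$ into the components of $H-Z$, and while there are at least three parts, merge the two smallest ones.
No part ever has more than $2n/3$ vertices. We end with two (possibly empty) parts $P$ and $Q$, and $(P\cup Z,Q\cup Z)$ is a balanced separator
of $H$ of order $|Z|$.
\end{proof}

\section{The densities of graphs whose sparse subgraphs have small separators}\label{sec-dens}

The next lemma replaces the results on expanders and sparsifiers used in the earlier proofs. Its proof is the counting form of
a union bound over all cuts for a random sample of edges, a technique well known from cut sparsification, see e.g.~\cite{karger}.

\begin{lemma}\label{lemma-count}
Let $n$ and $t$ be positive integers and let $H$ be an $n$-vertex graph. Suppose that each spanning subgraph of $H$ with at most $tn$ edges
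has a balanced separator of order at most $\frac{n}{12t}$. Then $H$ has a subgraph $H'$ with $1\le |V(H')|\le 3n/4$ such that
$\rho(H)\le 4^{1/t}\rho(H')$.
\end{lemma}
\begin{proof}
Call a pair $(A,B)$ \emph{admissible} if it is a balanced separator of order at most $\frac{n}{12t}$ of some spanning subgraph of $H$.
There is at least one admissible pair, and since $A\cup B=V(H)$, there are at most $3^n$ of them.
Among them, choose $(A,B)$ so that $q=|E(H[A])|+|E(H[B])|$ is maximum.

We count the sequences of $tn$ edges of $H$, with repetitions allowed. The terms of any such sequence form a spanning subgraph
with at most $tn$ edges, and by the assumption, some admissible pair is a separator of this subgraph. A given admissible pair
serves in this way for at most $q^{tn}$ sequences, as each term must lie within one of its two sides. Therefore
$$|E(H)|^{tn}\le 3^nq^{tn},\qquad\text{that is,}\qquad |E(H)|\le 3^{1/t}q.$$

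Both $A$ and $B$ have size between $n/3$ and $2n/3+n/12=3n/4$. Let $H'$ be the denser of $H[A]$ and $H[B]$. Then
$$q\le \rho(H')(|A|+|B|)\le\rho(H')\Bigl(1+\frac1{12t}\Bigr)n\le e^{1/(12t)}\rho(H')\,n.$$
Combining the two inequalities gives $\rho(H)\le (3e^{1/12})^{1/t}\rho(H')\le 4^{1/t}\rho(H')$.
\end{proof}

\section{Bounding the expansion}\label{sec-exp}

It remains to apply Lemma~\ref{lemma-count} repeatedly. Larger minors allow larger values of $t$, and so only a constant factor
of the density is lost in total. This kind of iteration was used by Fox and Pach~\cite{fp} to bound the number of edges of
graphs that themselves have small separators; see also~\cite{lrt}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since exponentials grow faster than polynomials, there is $L\ge 1$, depending only on $c$ and $\delta$, such that
$\bigl(L(4/3)^{i-1}\bigr)^\delta\ge 12Ci^4$ for all integers $i\ge 1$. Fix $G$ and $r$. For $i\ge 0$, let
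$$n_i=L(4/3)^i(2r+1)^{1/\delta-1},$$
and let $d_i$ be the largest density of an $r$-minor of $G$ with at most $n_i$ vertices. Trivially, $d_0\le n_0/2$.
We claim that $d_i\le 4^{1/i^2}d_{i-1}$ for every $i\ge 1$.

To see this, it suffices to consider an $r$-minor $H$ of $G$ with $n$ vertices, where $n_{i-1}<n\le n_i$. Let $t=i^2$.
The choice of $L$ ensures that $n^\delta\ge 12Ct^2(2r+1)^{1-\delta}$. Each spanning subgraph of $H$ with at most $tn$ edges
is an $r$-minor of $G$, and by Corollary~\ref{cor-sparse} it has a balanced separator of order at most
$$C(n+2rtn)^{1-\delta}\le \frac{C(2r+1)^{1-\delta}\,tn}{n^\delta}\le\frac{n}{12t}.$$
The subgraph $H'$ given by Lemma~\ref{lemma-count} is an $r$-minor of $G$ with at most $3n_i/4=n_{i-1}$ vertices.
Hence $\rho(H)\le 4^{1/t}\rho(H')\le 4^{1/i^2}d_{i-1}$, which proves the claim.

For large $i$ we have $d_i=\nabla_r(G)$. Since $\sum_{i\ge 1}1/i^2<2$, we conclude that
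$$\nabla_r(G)\le 16d_0\le 8L(2r+1)^{1/\delta-1},$$
and the theorem holds with $K=8L$.
\end{proof}

\end{document}
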